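\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal Long-Time Dynamics of KdV Solitary Waves\\ over a Variable Bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\p_tu=-\p_x(\p_x^2u+f(u)-b(t,x)u)$ with a general nonlinearity $f$ and with $|\p_xb|,|\p_x^2b|\le\ep$. We prove that a solution starting within $\ep_0$ of any stable solitary wave is a modulated wave plus a fluctuation of size $O((\ep_0+\ep\sqrt t)e^{C\ep t})$ in $H^1(\R)$. The function $b$ need be neither small nor slowly varying in time. If $b$ is positive and independent of time, the exponential factor is absent and the description lasts up to times of order $\ep^{-2}$. In that case we compute the energy of the fluctuation to leading order. We show that the rate $\ep\sqrt t$ and both time scales are optimal. The proof uses the absence of nonzero imaginary eigenvalues of the linearized operator, which we establish for every nonlinearity.
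\end{abstract}

\section{Introduction}

This paper is concerned with the variable bottom generalized Korteweg-de Vries equation (bKdV)
\begin{equation}\label{bKdV}
\p_tu=-\p_x\big(\p_x^2u+f(u)-b(t,x)u\big).
\end{equation}
For $f(u)=u^2$ it models long waves in a channel whose depth is encoded in $b$. For $b=0$ it has solitary waves $Q_c(x-a-ct)$. Suppose the slope of $b$ is at most $\ep\ll1$. A solution starting near a stable wave should then remain a wave, with modulated parameters $a$ and $c$, up to a small fluctuation. We ask how small the fluctuation is and how long it stays small.

Formal perturbation theory predicts that the wave leaves behind it a shelf of height $O(\ep)$; see Karpman and Maslov \cite{KM}, Kaup and Newell \cite{KaN}, and Knickerbocker and Newell \cite{KnN}. At time $t$ such a shelf has norm about $\ep\sqrt t$.

Rigorous results begin with Dejak and Sigal \cite{DS}. They assumed $|\p_t^n\p_x^mb|\le\ep_a\ep_t^n\ep_x^m$, so that $\ep=\ep_a\ep_x$. For general $f$, for $0<s<\frac12$, and for data at distance $\ep_0\ll\ep^{2s}$ from a stable wave, they bounded the fluctuation by $O(\ep^s)$ for $t\le C(\ep_t+\ep_x+\ep^s)^{-1}$. The speed $c$ hardly changes during this time.

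Holmer \cite{Ho} treated the quadratic nonlinearity with $b=b_0(hx,ht)$ and an exact soliton as initial datum. He obtained the bound $O(h^{1/2}e^{Cht})$ up to the Ehrenfest time, of order $h^{-1}\log h^{-1}$, and expected the same for the other subcritical powers. This is the result closest to ours. For $f(u)=u^3$ the shelf is absent, and Holmer, Perelman and Zworski \cite{HPZ} obtained a smaller error on the same time scale.

There are also results for other perturbations. Mu\~noz \cite{Mu1,Mu2} placed a slowly varying, monotone, asymptotically constant coefficient in front of $u^2$, $u^3$ or $u^4$. He described the passage of a wave through it with error $O(h^{1/2})$ and proved that the passage is inelastic. Westdorp and Hupkes \cite{WH} studied the KdV with multiplicative forcing, and Holmer and Zhang \cite{HZ} followed its solitons under multiplicative noise of size $\ep$ for times $o(\ep^{-2})$.

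We prove the bound $O((\ep_0+\ep\sqrt t)e^{C\ep t})$ for every stable wave of every nonlinearity, with arbitrary small $H^1$ perturbations of the data and no condition on the time variation of $b$. It is natural to hope that the exponential factor is an artifact, so that $\ep_0+\ep\sqrt t$ is the true bound up to time $\ep^{-2}$. We prove this for positive stationary bottoms, together with an asymptotic formula that shows it cannot be improved. We also prove that it is false for general stationary bottoms, for which the Ehrenfest time is optimal.

Our approach shows that the fluctuation leaves the neighbourhood of the wave. It couples the weighted energy estimates of Kato \cite{Ka} and Martel and Merle \cite{MM05} with the exponentially weighted semigroup estimates of Pego and Weinstein \cite{PW94}. Couplings of this kind are due to Mizumachi (see \cite{MT}) and to Cuccagna, Maeda and their coauthors (see \cite{CDM} and its references). As in the latter works, we cut off one of the orthogonality conditions at a large fixed distance.

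This approach requires that the linearized operator have no nonzero imaginary eigenvalues, a property conjectured by Pego and Weinstein \cite{PW92}. Martel \cite{Ma} proved it for powers. Martel and Merle \cite{MM08} proved it when $sf(s)>2\int_0^sf$ on the range of $Q_c$, a condition that fails, for example, for $f(u)=u^3-u^2$. We prove it with no condition by an invariant cone argument, in the spirit of the oscillation theory of Gantmacher and Krein \cite{GK}.

The next section contains the assumptions, the results and a plan of the paper. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2(\R)$. Functions are real, except in Sections \ref{S:spec} and \ref{S:diss}.

\section{Preliminaries, Assumptions, and the Main Results}

Let $f\in C^3(\R)$ with $f(0)=f'(0)=0$, and let $F(u)=\int_0^uf$. The Hamiltonian of \eqref{bKdV} is
\[
H_b(u)=\int\tfrac12u_x^2-F(u)+\tfrac12bu^2\,dx .
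\]
It is conserved if $b$ does not depend on $t$.

Let $I=[c_-,c_+]\subset(0,\infty)$. We assume that for all $c$ in a neighbourhood of $I$ the equation
\begin{equation}\label{profile}
-Q_c''+cQ_c-f(Q_c)=0
\end{equation}
has a positive solution in $H^1(\R)$. By \cite{BL} and the implicit function theorem, $Q_c$ can be taken even, with $Q_c'<0$ on $(0,\infty)$, and
\[
|\p_c^j\p_y^kQ_c(y)|\le Ce^{-m|y|}\qquad(j\le2,\ k\le3),\qquad m:=\tfrac12\sqrt{c_-}.
\]
We set
\[
\delta(c)=\tfrac12\|Q_c\|^2,\qquad M(c)=\int Q_c,\qquad Q_{ca}=Q_c(\cdot-a),\qquad M_s=\{Q_{ca}\,|\,c\in I,\ a\in\R\}.
\]
Our only further assumption on the waves is the stability condition $\delta'(c)>0$ on $I$. Since $I$ can be slightly enlarged, its endpoints play no role in the arguments.

The functions $b$, $b_x$, $b_{xx}$ are continuous, and bounded on bounded time intervals. We assume
\begin{equation}\label{bhyp}
|b_x|\le\ep,\qquad|b_{xx}|\le\ep\,\ep_x,\qquad\text{where }\ep>0\text{ and }0<\ep_x\le1 .
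\end{equation}
We treat two cases together. Each comes with a rate $\nu$ and a weight $\rho$.
\begin{itemize}
\item[(G)] \emph{General bottoms.} Nothing more is assumed. We put $\nu=\ep$ and $\rho=1$.
\item[(P)] \emph{Positive bottoms.} We assume $0<b_-\le b\le b_+$, and that $b_t$ is continuous with $|b_t|\le\nu$. We put $\rho=b$. For a stationary bottom, $\nu=0$.
\end{itemize}
Constants depend only on $f$ and $I$ and, in case (P), on $b_\pm$.

As in \cite{DS}, well-posedness is a standing assumption. We assume that \eqref{bKdV} is well-posed in $H^1$, and that each solution is a limit in $C([0,T],H^1)$ of solutions in $C([0,T],H^3)\cap C^1([0,T],L^2)$, with $b$ mollified if necessary. Our conclusions are stable under such limits, so we compute with the more regular solutions.

\begin{thm}\label{T:main}
There are positive constants $\gamma$, $\kappa$, $C$ with the following property. Let $\ep,\ep_0\le\kappa$, $c_0\in I$ and $\|u(0)-Q_{c_0a_0}\|_{H^1}\le\ep_0$. Then there are $C^1$ functions $a(t)$, $c(t)$, with $|a(0)-a_0|+|c(0)-c_0|\le C\ep_0$, such that the following holds as long as
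\begin{equation}\label{window}
c(t)\in I\quad\text{and}\quad(\ep_0+\ep\sqrt t)\,e^{C\nu t}\le\kappa .
\end{equation}
Write
\[
u(x,t)=Q_{c(t)}(y)+\xi(y,t),\qquad y=x-a(t),\qquad N(t)^2=\int e^{-4\gamma|y|}(\xi^2+\xi_y^2)\,dy .
\]
Then
\begin{align}
\|\xi(t)\|_{H^1}+\Big(\int_0^tN^2\Big)^{1/2}&\le C(\ep_0+\ep\sqrt t)\,e^{C\nu t},\label{global}\\
N(t)&\le C(\ep_0+\ep)\,e^{C\nu t},\label{local}
\end{align}
and the parameters satisfy
\begin{equation}\label{odes}
\dot a=c-b(t,a)+O(\ep+N),\qquad
\dot c=\frac{\delta(c)}{\delta'(c)}\,b_x(t,a)+O(\ep\,\ep_x+\ep^2+N^2).
\end{equation}
\end{thm}

In case (G) the theorem covers times of order $\ep^{-1}\log\frac1{\ep_0+\ep}$. For $t\le\ep^{-1}$ it gives $\|\xi\|_{H^1}=O(\ep_0+\ep^{1/2})$, which is the endpoint $s=\frac12$ excluded in \cite{DS}. For $b=b_0(hx,ht)$ and $\ep_0=0$ it extends the estimates of \cite{Ho} to all nonlinearities, and \eqref{local} is the pointwise version of the time-averaged local bound proved there. For a positive stationary bottom it gives $\|\xi\|_{H^1}=O(\ep_0+\ep\sqrt t)$ up to times of order $\ep^{-2}$.

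The next theorem identifies the energy that the wave loses to the shelf.

\begin{thm}\label{T:shelf}
Assume in addition that we are in case {\rm(P)}, that $b$ is independent of $t$, and that $\ep_0\le\ep$. Then, as long as \eqref{window} holds with $\nu=0$, both $H_b(u(t)-Q_{c(t)a(t)})$ and $H_b(u(0))-H_b(Q_{c(t)a(t)})$ are equal to
\begin{equation}\label{law}
\int_0^t\frac{b(a)}{2c}\Big(\frac{\delta(c)M'(c)}{\delta'(c)}\,b'(a)\Big)^2ds+O\Big(\ep^2\big(1+\sqrt t+(\ep+\ep_x)t\big)\Big).
\end{equation}
\end{thm}

For $f(u)=u^2$ the integrand is $2b(a)b'(a)^2$. For $f(u)=u^p$ we have $M'\ne0$ unless $p=3$.

Our last theorem shows that Theorem \ref{T:main} is optimal in both cases. Distances are measured in $H^1$. Fix a smooth periodic function $b_0$ with $b_0(X)=X$ for $|X|\le1$ and $|b_0'|,|b_0''|\le1$.

\begin{thm}\label{T:opt}
Let $c_0$ be an interior point of $I$. There are positive constants $d$, $\kappa'$, $C$ such that the following hold for all small $\ep$, with $h=\ep/d$.
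\begin{enumerate}
\item Let $M'(c_0)\neq0$, $b=\frac14c_-+d\sin(hx)$ and $u(0)=Q_{c_0}$. Then
\[
\dist(u(t),M_s)\ge C^{-1}\ep\sqrt t\qquad\text{for }C\le t\le C^{-1}\ep^{-2}.
\]
\item Let either $b=d\,b_0(hx)$ and $\ep^{1/4}\le\ep_0<\kappa'$, or $b=-1+\frac\ep4\cos2x$ and $0<\ep_0<\kappa'$. Then there is a solution with $\|u(0)-Q_{c_0}\|_{H^1}\le\ep_0$ for which $\dist(u(t),M_s)$ reaches $\kappa'$ at some time $t\le C\ep^{-1}\log(1/\ep_0)$.
\end{enumerate}
In both statements $c(t)$ stays in the interior of $I$ up to the times in question.
\end{thm}

By the first statement, the rate $\ep\sqrt t$ is attained and the fluctuation is of order one at time $\ep^{-2}$. By the second, the Ehrenfest time is optimal in case (G), even for slowly varying stationary bottoms. It also shows that the hypothesis $b\ge b_-$ in (P) cannot be weakened to $|b|\ge b_-$. The second statement uses perturbed data. We do not decide whether exact solitary wave data over a slowly varying negative bottom stay close to $M_s$ beyond the Ehrenfest time.

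\begin{proof}[Sketch of Proof and Paper Organization]
In Section \ref{S:mod} we fix $a$ and $c$ by a truncated symplectic orthogonality condition. Section \ref{S:spec} excludes nonzero eigenvalues of the linearized operator in the closed right half-plane. Section \ref{S:diss} converts this into a quadratic form that decreases along the linear flow in an exponentially weighted space. The equations for $\xi$, $a$ and $c$ are derived in Section \ref{S:evol}.

In Section \ref{S:lyap} we add this quadratic form to the energy of the fluctuation near and in front of the wave. Each of the two terms absorbs the errors of the other, so the sum controls the fluctuation near the wave. The total energy of the fluctuation is fed only from that region, and Theorem \ref{T:main} follows in Section \ref{S:bound}. In Section \ref{S:shelf} we subtract the shelf and use the same Lyapunov function again to prove Theorem \ref{T:shelf}. Theorem \ref{T:opt} is proved in Section \ref{S:opt}. An energy identity is verified in the appendix.
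\end{proof}

\section{Modulation of Solutions}\label{S:mod}

We abbreviate $Q=Q_c$, $\p=\p_y$, $W=f'(Q)$ and $\cL=-\p^2+c-W$. The linearized operator is $\p\cL$, and its formal adjoint is $-\cL\p$. Define
\[
\zeta_1=Q',\qquad\zeta_2=\p_cQ,\qquad\eta_1=Q,\qquad\eta_2=\int_{-\infty}^y\zeta_2 .
\]
Differentiation of \eqref{profile} gives $\cL\zeta_1=0$ and $\cL\zeta_2=-Q$. Hence
\begin{equation}\label{chain}
\p\cL\zeta_1=0,\qquad\p\cL\zeta_2=-\zeta_1,\qquad-\cL\p\eta_1=0,\qquad-\cL\p\eta_2=\eta_1 .
\end{equation}
The matrix
\[
\Omega=\big(\ip{\eta_i}{\zeta_j}\big)=\begin{pmatrix}0&\delta'\\-\delta'&\frac12M'^2\end{pmatrix}
\]
is invertible. The function $\eta_2$ need not decay at $+\infty$, so we truncate it. Fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a large constant $B$, to be chosen in Section \ref{S:lyap}, let
\[
\chi(y)=\chi_0(y-B),\qquad\tilde\eta_1=\eta_1,\qquad\tilde\eta_2=\chi\eta_2 .
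\]
Then $\tilde\Omega=(\ip{\tilde\eta_i}{\zeta_j})=\Omega+O(e^{-mB})$ has a uniformly bounded inverse for large $B$.

\begin{lemma}\label{L:mod}
Fix a large $B$. If $c_0\in I$ and $\|u-Q_{c_0a_0}\|_{H^1}$ is small, there is a unique pair $(a,c)$ near $(a_0,c_0)$ such that $\xi=u(\cdot+a)-Q_c$ satisfies
\begin{equation}\label{orth}
\ip\xi{\tilde\eta_1}=\ip\xi{\tilde\eta_2}=0 .
\end{equation}
The pair is a $C^1$ function of $u$ in the $L^2$ topology, and
$|a-a_0|+|c-c_0|+\|\xi\|_{H^1}\le C\|u-Q_{c_0a_0}\|_{H^1}$.
\end{lemma}

\begin{proof}
The functions $\ip{u-Q_{ca}}{\tilde\eta_i(\cdot-a)}$ are $C^1$ in $(u,a,c)$. At $u=Q_{ca}$ they vanish, and their Jacobian in $(a,c)$ is $\tilde\Omega\operatorname{diag}(1,-1)$. The implicit function theorem applies, uniformly because of translation invariance and the compactness of $I$.
\end{proof}

In particular, $\|\xi\|_{H^1}\le C\dist(u,M_s)$ for $u$ near $M_s$.

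\section{Spectral Properties of the Linearized Operator}\label{S:spec}

From now on $0<\gamma\le m/8$. We use the Sturm--Liouville facts that $\cL$ has exactly one negative eigenvalue, that its kernel is spanned by $\zeta_1$, and that its essential spectrum is $[c,\infty)$; see \cite[Section 4]{DS}.

\begin{prop}\label{P:spec}
Let $e^{\gamma y}\phi\in H^3$, $\phi\ne0$, and $\p\cL\phi=\lambda\phi$ with $\Re\lambda\ge0$. Then $\lambda=0$ and $\phi$ is a multiple of $\zeta_1$.
\end{prop}

\begin{proof}
Suppose first that $\lambda=0$. Then $\cL\phi$ is a constant, which must be zero. The Wronskian of $\phi$ and $\zeta_1$ vanishes at $+\infty$, so $\phi$ is a multiple of $\zeta_1$.

Now let $\lambda\ne0$. The coefficients $W$ and $W'$ decay exponentially. Therefore, at each end of the line, the solutions and their first two derivatives have the asymptotics of solutions of the constant coefficient equation (see \cite{Co}). The exponents $\mu$ of that equation solve $\mu(c-\mu^2)=\lambda$. For $\mu=-s+i\tau$,
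\begin{equation}\label{symbol}
\Re\big[\mu(c-\mu^2)\big]=-s(c-s^2)-3s\tau^2 .
\end{equation}

\emph{The case $\Re\lambda>0$.} By \eqref{symbol} no exponent has $-\sqrt c\le\Re\mu\le0$, so $\phi$ decays exponentially at both ends. Pairing the equation with $\cL\phi$ and taking real parts gives $\ip{\cL\phi}\phi=0$. Pairing it with $Q$ gives $\ip\phi Q=0$, that is, $\ip{\cL\phi}{\zeta_2}=0$. Since $\ip{\cL\zeta_2}{\zeta_2}=-\delta'<0$, the form of $\cL$ is nonpositive on the span of $\zeta_1,\zeta_2,\phi$. This span is therefore two-dimensional, as in Weinstein's argument \cite{We}. Together with $\ip\phi Q=0$, this makes $\phi$ a multiple of $\zeta_1$, contradicting $\lambda\neq0$.

\emph{The case $\lambda=i\omega$.} After complex conjugation we may assume $\omega>0$. Write $\omega=k^3+ck$ with $k>0$. The exponents are $-\mu_0$, $ik$ and $\bar\mu_0$, where
\[
\mu_0=\sqrt{c+\tfrac34k^2}+\tfrac i2k,\qquad\mu_0(\mu_0^2-c)=i\omega .
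\]
At $+\infty$ only the exponent $-\mu_0$ is allowed. Thus $\phi$ is determined up to a constant factor, and $\phi'/\phi\to-\mu_0$ and $\phi''/\phi\to\mu_0^2$. At $-\infty$ we have $\phi=\phi_-e^{iky}+o(1)$ for a constant $\phi_-$.

Put $v=\cL\phi$, so that $v'=i\omega\phi$. The quantity $\frac12|v|^2+\omega\Im(\bar\phi\phi')$ has zero derivative. Its limit at $+\infty$ is $0$, and its limit at $-\infty$ is $|\phi_-|^2(\frac12(c+k^2)^2+\omega k)$. Hence $\phi_-=0$, and $\phi$ decays at $-\infty$.

Since $W$ is even, $\overline{\phi(-y)}$ solves the same equation. It decays at $+\infty$, so it is a unimodular multiple of $\phi$. After changing the phase of $\phi$ we have $\phi(y)=\overline{\phi(-y)}$. In particular,
\begin{equation}\label{real}
\phi(0)\in\R\quad\text{and}\quad v(0)\in\R .
\end{equation}

We show that \eqref{real} is impossible. The function $g=-Q'$ is positive on $(0,\infty)$ and satisfies $\cL g=0$ and $g(0)=0$. On $(0,\infty)$ define
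\[
\phi_1=\phi/g,\qquad\phi_2=g'\phi-g\phi',\qquad\phi_3=-v .
\]
These functions solve the cyclic system
\[
-\phi_1'=g^{-2}\phi_2,\qquad-\phi_2'=g\phi_3,\qquad-\phi_3'=i\omega g\phi_1 .
\]
Hence $X_1=\bar\phi_1\phi_2$, $X_2=\bar\phi_2\phi_3$ and $X_3=i\omega\bar\phi_3\phi_1$ satisfy
\begin{equation}\label{cone}
\begin{aligned}
-X_1'&=g^{-2}|\phi_2|^2+\omega^{-1}g\;i\bar X_3,\\
-X_2'&=g|\phi_3|^2+\omega g\;i\bar X_1,\\
-X_3'&=\omega^2g|\phi_1|^2+\omega g^{-2}\;i\bar X_2 .
\end{aligned}
\end{equation}
Let $\mathcal C=\{X\,|\,\Re X>0,\ \Im X>0\}$. The map $X\mapsto i\bar X$ exchanges real and imaginary parts, so it preserves $\mathcal C$.

The identity $Q'^2=cQ^2-2F(Q)$ and \eqref{profile} give $g'/g\to-\sqrt c$ as $y\to+\infty$. Therefore
\[
\frac{X_1}{|\phi|^2}\to\mu_0-\sqrt c,\qquad
\frac{X_2}{g|\phi|^2}\to|\mu_0-\sqrt c|^2(\mu_0+\sqrt c),\qquad
\frac{gX_3}{|\phi|^2}\to|\mu_0^2-c|^2\mu_0 .
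\]
All three limits lie in $\mathcal C$, so $X_1,X_2,X_3\in\mathcal C$ for large $y$. As long as all three lie in $\mathcal C$, the system \eqref{cone} shows that their real and imaginary parts increase as $y$ decreases. They therefore lie in $\mathcal C$ on all of $(0,\infty)$, and $\Im X_2$ is positive and decreasing there.

But $X_2$ is continuous at $0$, and $X_2(0)=-g'(0)\overline{\phi(0)}v(0)$ is real by \eqref{real}. This is a contradiction.
\end{proof}

The case $\lambda=i\omega$ did not use the condition $\delta'>0$.

\section{Dissipativity in the Weighted Space}\label{S:diss}

Let $A_c=e^{\gamma y}\p\cL e^{-\gamma y}$, acting in $L^2$ with domain $H^3$. Define
\[
\Pi_cz=e^{\gamma y}\sum_{i,j}\zeta_j\,(\Omega^{-1})_{ji}\,\ip z{e^{-\gamma y}\eta_i}.
\]
By \eqref{chain}, $\Pi_c$ is a bounded projection that commutes with $A_c$, and $A_c^2\Pi_c=0$.

\begin{prop}\label{P:S}
There is a $C^1$ family $S_c$, $c\in I$, of bounded, symmetric, nonnegative operators on real $L^2$ such that
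\begin{equation}\label{Sineq}
\ip{S_c(A_c-\Pi_c)z}z\le-\|z\|_{H^1}^2\qquad\text{for all real }z\in H^3 .
\end{equation}
\end{prop}

\begin{proof}
Fix $c$. Write $\tilde A=A_c-\Pi_c=A^0-\mathcal K$, where $\mathcal K=(\p-\gamma)W+\Pi_c$ and $A^0$ has constant coefficients. By \eqref{symbol}, the symbol $A^0(\tau)$ has real part $-\gamma(c-\gamma^2)-3\gamma\tau^2$. Hence
\begin{equation}\label{garding}
\Re\ip{\tilde Az}z\le-2\gamma\|z'\|^2+C\|z\|^2 .
\end{equation}
For $\Re\lambda\ge0$ the operator $\mathcal K(\lambda-A^0)^{-1}$ is compact. Its norm is at most $C\sup_\tau(1+|\tau|)/|\lambda-A^0(\tau)|$, which tends to zero as $|\lambda|\to\infty$.

The operator $\tilde A$ has no eigenvalue with $\Re\lambda\ge0$. Indeed, if $\tilde Az=\lambda z$, then $A_c\Pi_cz=(1+\lambda)\Pi_cz$. Since $A_c^2\Pi_c=0$, this forces $\Pi_cz=0$, and so $A_cz=\lambda z$. By Proposition \ref{P:spec}, $z$ lies in the range of $\Pi_c$. Hence $z=0$.

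By the Fredholm alternative, the resolvent of $\tilde A$ exists and is uniformly bounded on the closed right half-plane. By \eqref{garding} and the Lumer--Phillips theorem, $\tilde A$ generates a strongly continuous semigroup $U(t)$. The Gearhart--Pr\"uss theorem states that a semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded on the right half-plane. (Both theorems can be found in \cite{EN}.) Therefore $S^0=\int_0^\infty U(t)^*U(t)\,dt$ is bounded, and
\[
2\ip{S^0\tilde Az}z=-\|z\|^2\qquad\text{for real }z\in H^3.
\]
By \eqref{garding}, a suitable positive combination of $S^0$ and the identity satisfies \eqref{Sineq} with $-2\|z\|^2_{H^1}$ on the right.

Since $\|(A_{c'}-\Pi_{c'}-\tilde A)z\|\le C|c'-c|\,\|z\|_{H^1}$, the same operator satisfies \eqref{Sineq} for all $c'$ near $c$. The inequality is preserved under convex combinations, so a finite partition of unity on $I$ completes the proof.
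\end{proof}

\section{Evolution Equations for the Fluctuation $\xi$ and the Parameters $a$ and $c$}\label{S:evol}

Let $u$ be a solution, decomposed as in Lemma \ref{L:mod}. Define
\[
\alpha=\dot a-c+b(t,a),\qquad\tilde b(t,y)=b(t,a+y)-b(t,a),
\]
so that $|\tilde b|\le\ep|y|$. Substituting the decomposition into \eqref{bKdV} and using \eqref{profile}, we find that $w=\xi$ solves
\begin{equation}\label{forced}
w_t=\p\cL w+\p\big((\alpha+\tilde b)w-f(w)\big)+p_1\zeta_1+p_2\zeta_2+r .
\end{equation}
Here $(p_1,p_2)=(\alpha,-\dot c)$, and
\[
r=\p(\tilde bQ)-\p\mathcal N,\qquad\mathcal N=f(Q+\xi)-f(Q)-f(\xi)-f'(Q)\xi .
\]
Let $\|\xi\|_{H^1}\le1$. Since $f\in C^3$, we have $|\p\mathcal N|\le Ce^{-m|y|}|\xi|(|\xi|+|\xi_y|)$. Also $\|e^{-2\gamma|y|}\xi\|_\infty\le CN$. Hence
\begin{equation}\label{rbound}
\|e^{2\gamma|y|}\p\mathcal N\|\le CN^2,\qquad\|e^{2\gamma|y|}r\|\le C(\ep+N^2).
\end{equation}

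\begin{prop}\label{P:odes}
Fix a large $B$. If $c\in I$, $\ep\le1$ and $\|\xi\|_{H^1}$ is small, then $|\alpha|+|\dot c|\le C(\ep+N)$, and \eqref{odes} holds.
\end{prop}

\begin{proof}
We differentiate \eqref{orth} in time and insert \eqref{forced}. The functions $\tilde\eta_i$ and their derivatives are $O(e^{-m|y|})$. After integration by parts we obtain
\[
\tilde\Omega\,(\alpha,-\dot c)^T=O\big(\ep+N+(|\alpha|+|\dot c|)N\big).
\]
This gives the first claim and the equation for $\dot a$. In the component $i=1$ we have
\[
\ip{\p\cL\xi}Q=\ip{\zeta_1}Q=0,\qquad
\ip{\p(\tilde bQ)}Q=\tfrac12\int b_x(t,a+y)Q^2\,dy=\delta\,b_x(t,a)+O(\ep\,\ep_x).
\]
Apart from $-\delta'\dot c$, all remaining terms are $O(\ep N+N^2)$. This gives the equation for $\dot c$.
\end{proof}

\section{The Lyapunov Function}\label{S:lyap}

The estimate of this section is used twice, so we prove it for a general solution of \eqref{forced}. Let $a(t)$ and $c(t)\in I$ be $C^1$ functions, with $\alpha$ and $\tilde b$ as above. Let $w\in C([0,T],H^3)\cap C^1([0,T],L^2)$ solve \eqref{forced} for some continuous $p_1$, $p_2$ and $r$. We assume
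\begin{equation}\label{small}
\ip w{\tilde\eta_1}=\ip w{\tilde\eta_2}=0,\qquad\|w\|_{H^1}+|\alpha|+|\dot c|+\ep\le\kappa_1 ,
\end{equation}
and we measure the remainder by $\|r\|_*=\|(e^{\gamma y}+e^{2\gamma y})r\|$.

Let $R(t)$ be continuous and piecewise $C^1$, with
\begin{equation}\label{R}
B+1\le R\le\tfrac14\ep^{-1/2},\qquad-\sigma\le\dot R\le0 .
\end{equation}
The constants will be fixed in the order $\gamma$, $\sigma$, $B$, $\kappa_1$. \emph{In this section the constants $C$ do not depend on $B$, $R$ or $\kappa_1$.} Define
\[
\psi=\frac1{1+e^{-4\gamma(y-R)}},\qquad\theta=e^{-4\gamma R},\qquad z=e^{\gamma y}\chi w,
\]
\[
U=w^2+w_y^2+w_{yy}^2,\qquad D^2=\theta^{-1}\int\psi'U\,dy .
\]
Direct computation gives $\psi'\le4\gamma\psi$, $|\psi''|\le4\gamma\psi'$, and
\[
\frac{\psi^2}{\psi'}=\frac{\theta e^{4\gamma y}}{4\gamma},\qquad
\frac{\psi'}\theta=\frac{4\gamma e^{4\gamma y}}{(1+e^{4\gamma(y-R)})^2}.
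\]
The last function is at least $\gamma e^{-4\gamma|y|}$ everywhere, and at least $\gamma e^{4\gamma y}$ for $y\le R$. It is at most $4\gamma e^{-2\gamma|y|}$ for $|y|\ge4R$. Consequently
\begin{equation}\label{Dbounds}
\int e^{-4\gamma|y|}U\le CD^2,\qquad
\int_B^{B+1}e^{2\gamma y}U+\int_B^\infty e^{-6\gamma y}U\le Ce^{-2\gamma B}D^2 .
\end{equation}

We also write \eqref{forced} in the form
\begin{equation}\label{forced2}
w_t=\p\big(-w_{yy}-f(w)+\beta w\big)+G,
\end{equation}
where
\[
\beta=c+\alpha+\tilde b,\qquad G=-\p(Ww)+p_1\zeta_1+p_2\zeta_2+r .
\]
Finally, let
\[
\Gamma_0=e^{-\gamma B}D+\|r\|_*+\ep^3,\qquad\Gamma=\Gamma_0+\kappa_1^{1/2}\|z\|_{H^1}.
\]

\begin{lemma}\label{L:z}
If $B$ is large and $\kappa_1$ is small, then
\[
|p_1|+|p_2|\le C\Gamma,\qquad\|z_t-(A_c-\Pi_c)z\|\le C\Gamma,\qquad\|e^{2\gamma y}G\|\le C(\|z\|_{H^1}+\Gamma_0).
\]
\end{lemma}

\begin{proof}
Let $n=(\alpha+\tilde b)w-f(w)$. Then
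\begin{equation}\label{zeq}
z_t-A_cz=e^{\gamma y}\big([\chi,\p\cL]w+\chi\p n+\chi r+\chi(p_1\zeta_1+p_2\zeta_2)\big).
\end{equation}
The commutator is a second order operator with bounded coefficients supported in $[B,B+1]$. By \eqref{Dbounds},
\[
\|e^{\gamma y}[\chi,\p\cL]w\|\le Ce^{-\gamma B}D,\qquad
\|e^{\gamma y}\chi w_y\|\le C\big(\|z\|_{H^1}+e^{-\gamma B}D\big).
\]
Next, $\p n=(\alpha+\tilde b-f'(w))w_y+\tilde b_yw$. For $|y|\le\ep^{-1/2}$ the coefficients are $O(\kappa_1^{1/2})$. For $y\le-\ep^{-1/2}$ we have $|\tilde b|e^{\gamma y}\le C\ep^3$, and for $y\ge\ep^{-1/2}$ we have $\chi=0$. Hence $\|e^{\gamma y}\chi\p n\|\le C\Gamma$.

Since $\ip wQ=0$, the bounds \eqref{Dbounds} also give
\[
|\ip{\chi w}Q|=|\ip{(1-\chi)w}Q|\le Ce^{-\gamma B}D .
\]
Together with $\ip{\chi w}{\eta_2}=0$, this yields $\|\Pi_cz\|\le C\Gamma$.

Differentiating the orthogonality conditions, we obtain
\[
\sum_j\tilde\Omega_{ij}p_j=-\ip{\p\cL w+\p n+r}{\tilde\eta_i}-\dot c\,\ip w{\p_c\tilde\eta_i}.
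\]
By \eqref{chain}, $\ip{\p\cL w}{\tilde\eta_1}=0$ and
\[
\ip{\p\cL w}{\tilde\eta_2}=\ip{\chi w}Q+\ip{[\chi,\p\cL]w}{\eta_2}=O(\Gamma).
\]
The other terms are $O(\Gamma)$ by the preceding estimates, because $e^{-\gamma y}\eta_i$ and $e^{-\gamma y}\p_c\eta_i$ lie in $L^2$. For $i=1$ one splits $Q=\chi Q+(1-\chi)Q$ and uses \eqref{Dbounds} on the second piece. This proves the first claim, and the second now follows from \eqref{zeq}.

For the third claim it remains to bound $e^{2\gamma y}\p(Ww)$. We have $e^{2\gamma y}(|W|+|W'|)\le Ce^{\gamma y}$ for $y\le B$, where $z=e^{\gamma y}w$. For $y\ge B$ the same quantity is at most $Ce^{-3\gamma y}$, and \eqref{Dbounds} applies.
\end{proof}

We regard $\rho$ as a function of $(t,y)$, so that $\rho=b(t,a+y)$ in case (P). Define
\[
e=\tfrac12w_y^2-F(w)+\tfrac12\rho w^2,\qquad J=\int\psi e\,dy,\qquad v=w_{yy}+f(w).
\]
For small $\kappa_1$ the density $e$ is comparable to $w^2+w_y^2$. In the appendix we derive from \eqref{forced2} the identity
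\begin{equation}\label{identity}
\dot J=-\int\psi'\,\Xi-\int\psi''(v+\rho w)w_y+\int\psi\Sigma+\int G\big(\psi(\rho w-v)-\psi'w_y\big),
\end{equation}
where
\[
\Xi=\tfrac12v^2+vw_{yy}+\tfrac32\rho w_y^2-\rho\big(wf(w)-F(w)\big)+(\beta+\dot R)e+2\rho_yww_y
\]
and $|\Sigma|\le C\nu e$. In case (P) we have exactly $\Sigma=\frac12b_tw^2$. The identity also holds with $\psi\equiv1$.

\begin{lemma}\label{L:J}
There is a constant $k_0>0$ such that, if $\gamma$ is small, $\sigma\le c_-/2$, $B$ is large and $\kappa_1$ is small, then
\[
\dot J\le\theta\big(-k_0D^2+C_1\|z\|_{H^1}^2+C\Gamma_0^2\big)+C\nu J .
\]
\end{lemma}

\begin{proof}
By \eqref{small},
\[
\Xi=\tfrac32w_{yy}^2+\tfrac32\rho w_y^2+\tfrac12(c+\dot R)(w_y^2+\rho w^2)+\tilde b\,e+O(\kappa_1U).
\]
The first three terms add up to at least $4k_0U$, where $k_0$ depends only on $c_-$ and $\inf\rho$. We also have $|\psi''(v+\rho w)w_y|\le C_0\gamma\psi'U$, where $C_0$ depends only on $\sup\rho$. We fix $\gamma\le m/8$ with $C_0\gamma\le k_0$.

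For $|y|\le\ep^{-1/2}$ we have $|\tilde b\,e|\le C\kappa_1^{1/2}U$. For $|y|\ge\ep^{-1/2}\ge4R$ we have
\[
\psi'|\tilde b|\le C\theta\ep|y|e^{-2\gamma|y|}\le C\theta\ep^6 .
\]
Hence, for small $\kappa_1$, the first two terms of \eqref{identity} are at most $\theta(-2k_0D^2+C\ep^6)$. The third term is at most $C\nu J$. By the Cauchy--Schwarz inequality and the formula for $\psi^2/\psi'$, the last term is at most
\[
C\int|G|\,\psi\,U^{1/2}\le C\theta\,\|e^{2\gamma y}G\|\,D\le\theta\big(k_0D^2+C\|e^{2\gamma y}G\|^2\big).
\]
Lemma \ref{L:z} completes the proof.
\end{proof}

With $C_1$ as in Lemma \ref{L:J}, our Lyapunov function and its dissipation are
\[
\Phi=J+(C_1+1)\,\theta\,\ip{S_cz}z\ge0,\qquad\cD^2=D^2+\|z\|_{H^1}^2 .
\]

\begin{prop}\label{P:lyap}
The constants $\sigma$, $B$, $\kappa_1$ and a constant $k_1>0$ can be chosen so that, under \eqref{small} and \eqref{R},
\begin{equation}\label{lyap}
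\dot\Phi\le-k_1\theta\,\cD^2+C\theta\big(\|r\|_*^2+\ep^6\big)+C\nu\,\Phi .
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{P:S} and Lemma \ref{L:z}, for small $\kappa_1$,
\[
\frac d{dt}\ip{S_cz}z\le-2\|z\|_{H^1}^2+C|\dot c|\,\|z\|^2+C\Gamma\|z\|\le-\tfrac32\|z\|_{H^1}^2+C\Gamma_0^2 .
\]
We fix $\sigma\le c_-/2$ with $4\gamma\sigma\sup_I\|S_c\|\le\frac12$. Since $\dot\theta\le4\gamma\sigma\theta$, we get
\[
\frac d{dt}\big(\theta\ip{S_cz}z\big)\le\theta\big(-\|z\|^2_{H^1}+C\Gamma_0^2\big).
\]
Combining this with Lemma \ref{L:J} gives
\[
\dot\Phi\le\theta\big(-k_0D^2-\|z\|_{H^1}^2+C\Gamma_0^2\big)+C\nu\Phi .
\]
We now fix $B$ so large that the term $e^{-2\gamma B}D^2$ coming from $\Gamma_0^2$ is absorbed by $\frac12k_0D^2$. Finally we take $\kappa_1$ small enough for all the preceding steps, and such that $4(B+1)\le\kappa_1^{-1/2}$.
\end{proof}

From now on $B$ is fixed, and constants may depend on it.

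\section{Bound on the Fluctuation and Proof of the Main Theorem}\label{S:bound}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:mod} gives the decomposition near $t=0$, with $\|\xi(0)\|_{H^1}\le C\ep_0$. Let $[0,T]$ be an interval on which $c\in I$ and $\|\xi\|_{H^1}\le\kappa_2$, and suppose $T\le\ep^{-2}$. Here $\kappa_2$ is a small constant. If $\kappa_2$ and $\ep$ are small enough, Proposition \ref{P:odes} gives \eqref{odes}, and also \eqref{small} for $w=\xi$.

By \eqref{Dbounds} we have $N\le C\cD$, so \eqref{rbound} gives $\|r\|_*\le C(\ep+\kappa_2\cD)$. For small $\kappa_2$ the second term is absorbed in \eqref{lyap}. Moreover $\Phi(0)\le C\ep_0^2$ for every admissible $R$. Gronwall's inequality then gives
\begin{equation}\label{gron}
\Phi(t)+\int_0^t\theta\,\cD^2\le Ce^{C\nu t}\Big(\ep_0^2+\ep^2\int_0^t\theta\Big),\qquad0\le t\le T .
\end{equation}

We first take $R\equiv B+1$. Then \eqref{gron} yields
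\[
\int_0^t\cD^2\le Ce^{C\nu t}(\ep_0^2+\ep^2t).
\]
Let $E=\int e\,dy$, which is comparable to $\|\xi\|_{H^1}^2$. The identity \eqref{identity} with $\psi\equiv1$ reads
\begin{equation}\label{Edot}
\dot E=\int\Sigma+\ip G{\rho\xi-\xi_{yy}-f(\xi)} .
\end{equation}
By \eqref{rbound} and Proposition \ref{P:odes}, $\|e^{2\gamma|y|}G\|\le C(\ep+N)$. With \eqref{Dbounds} this gives
\[
\dot E\le C\nu E+C(\ep^2+\cD^2).
\]
A second use of Gronwall's inequality proves \eqref{global} on $[0,T]$.

Next we fix $t_1\in[0,T]$ and take
\[
R(t)=\min\big\{\tfrac14\ep^{-1/2},\ B+1+\sigma(t_1-t)\big\},\qquad0\le t\le t_1 .
\]
Then $\int_0^{t_1}\theta\le C+\ep^{-2}\exp(-\gamma\ep^{-1/2})\le C$. Since $R(t_1)=B+1$, we have $N(t_1)^2\le C\Phi(t_1)$. Hence \eqref{gron} gives \eqref{local}.

It remains to choose $\kappa\le1$ so small that \eqref{window} and \eqref{global} imply $\|\xi\|_{H^1}\le\kappa_2/2$. Condition \eqref{window} also implies $t\le\ep^{-2}$. By continuity and Lemma \ref{L:mod}, the decomposition and the estimates extend for as long as \eqref{window} holds.
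\end{proof}

\section{The Shelf}\label{S:shelf}

\begin{proof}[Proof of Theorem \ref{T:shelf}]
Put $q(t)=b'(a(t))$ and $\ep_1=\ep+\ep_x$. By Theorem \ref{T:main} and Proposition \ref{P:odes},
\[
N+|\alpha|+|\dot c|+|q|\le C\ep,\qquad|\dot q|\le C\ep\,\ep_x .
\]

\emph{The profile of the shelf.} We use a corrector of the type constructed in \cite{Mu1}. The right-hand side of the equation
\[
\cL Y^0=-yQ-\frac\delta{\delta'}\int_y^\infty\zeta_2
\]
is orthogonal to $\zeta_1$, because $\ip{yQ}{Q'}=-\delta$ and $\ip{\int_y^\infty\zeta_2}{Q'}=\delta'$. It tends to $cY_-$ at $-\infty$, where
\[
Y_-=-\frac{\delta M'}{c\,\delta'} .
\]
After subtracting $\cL(Y_-\chi_0)$, it decays exponentially and is still orthogonal to $\zeta_1$. There is therefore a solution $Y^0$, of class $C^1$ in $c$, such that $Y^0-Y_-\chi_0$, its first three derivatives in $y$, and its derivative in $c$ are $O(e^{-4\gamma|y|})$. Define
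\[
Y=\chi_0(-y-\ep^{-1/2})\,Y^0+l_1\zeta_1+l_2\zeta_2,\qquad Y^\infty=Y^0+l_1\zeta_1+l_2\zeta_2 .
\]
The numbers $l_j(c)$ are chosen so that $\ip Y{\tilde\eta_i}=0$ for $i=1,2$. They are bounded in $C^1(I)$, since $\tilde\Omega$ is invertible. By \eqref{chain},
\begin{equation}\label{Yeq}
\p\cL Y^\infty=-(yQ)'+\frac\delta{\delta'}\zeta_2-l_2\zeta_1 .
\end{equation}
The difference $Y-Y^\infty$ and its first three derivatives are bounded and supported in $y\le-\ep^{-1/2}$. Their contribution to each weighted norm below is $O(\ep^3)$.

\emph{The remainder.} Let $w=\xi-qY$. Since $\|qY\|_{H^1}\le C\ep^{3/4}$, condition \eqref{small} holds if $\kappa$ is small. By \eqref{Yeq}, $w$ solves \eqref{forced} with
\[
p_1=\alpha-ql_2,\qquad p_2=q\frac\delta{\delta'}-\dot c
\]
and with the remainder
\begin{multline*}
\tilde r=\p\big((\tilde b-qy)Q\big)-\p\mathcal N+q\,\p\cL(Y-Y^\infty)+q\,\p\big((\alpha+\tilde b)Y\big)\\
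-\dot qY-q\dot c\,\p_cY-\p\big(f(w+qY)-f(w)\big).
\end{multline*}
We take $R\equiv B+1$, and we now let $\cD$ and $\Phi$ refer to $w$. The first six terms of $\tilde r$ are $O(\ep\ep_1)$ in the norm $\|\cdot\|_*$. The last term is pointwise at most
\[
C\ep\,(|Y|+|Y'|)(|w|+|w_y|+\ep).
\]
For $y<0$ we estimate it by $\|z\|_{H^1}$, and for $y>0$ by \eqref{Dbounds} and the decay of $Y$. This gives $\|\tilde r\|_*\le C\ep(\ep_1+\cD)$. Since $\nu=0$ and $\Phi(0)\le C\ep^2$, Proposition \ref{P:lyap} and Lemma \ref{L:z} yield
\begin{equation}\label{wsmall}
\int_0^t\cD^2\le C\ep^2(1+\ep_1^2t),\qquad|p_1|+|p_2|\le C(\cD+\ep\ep_1).
\end{equation}

\emph{The energy flux.} We return to \eqref{Edot}. There $E=H_b(u-Q_{ca})$ and $\Sigma=0$, and $G$ is the source term in the equation for $\xi$. Let
\[
G_1=-\p(WY^\infty)+l_2\zeta_1-\frac\delta{\delta'}\zeta_2+(yQ)' .
\]
Then $\|e^{2\gamma|y|}G_1\|\le C$, and \eqref{Yeq} gives $G_1=(\p^3-c\p)Y^\infty$. Inserting $\xi=w+qY$ and using \eqref{rbound}, \eqref{Dbounds} and \eqref{wsmall}, we find
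\begin{align*}
\big\|e^{2\gamma|y|}(G-qG_1)\big\|&\le C(\cD+\ep\ep_1),\\
\big\|e^{-2\gamma|y|}\big(\rho\xi-\xi_{yy}-f(\xi)-q(b(a)-\p^2)Y^\infty\big)\big\|&\le C(\cD+\ep\ep_1).
\end{align*}
The leading term in \eqref{Edot} is $q^2$ times the integral of a total derivative:
\[
\int(\p^3-c\p)Y^\infty\cdot(b(a)-\p^2)Y^\infty\,dy=\tfrac12c\,b(a)\,Y_-^2 .
\]
Therefore
\[
\dot E=\tfrac12c\,b(a)\,Y_-^2q^2+O\big(\ep\cD+\cD^2+\ep^2\ep_1\big).
\]
We integrate in time and use $E(0)=O(\ep^2)$, \eqref{wsmall} and the Cauchy--Schwarz inequality. This gives \eqref{law} for $E$.

Finally, \eqref{profile} and $\ip\xi Q=0$ give
\[
H_b(u)-H_b(Q_{ca})-E=\ip{\tilde bQ}\xi-\int\big(F(Q+\xi)-F(Q)-F(\xi)-f(Q)\xi\big)\,dy .
\]
The right-hand side is $O(\ep N+N^2)=O(\ep^2)$. Since $H_b(u)$ is conserved, the second formula follows.
\end{proof}

\section{Optimality}\label{S:opt}

\begin{proof}[Proof of Theorem \ref{T:opt}]
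\emph{The speed stays near $c_0$.} Each of the three bottoms is stationary and lies within $O(d+\ep)$ of a constant $\bar b\le c_-/4$. Thus
\[
H_b(u)=H_0(Q_c)+\bar b\,\delta(c)+O\big(\|\xi\|_{H^1}+d+\ep\big).
\]
The derivative of $H_0(Q_c)+\bar b\,\delta(c)$ with respect to $c$ is $(\bar b-c)\delta'(c)<0$. By conservation of $H_b$, the speed $c(t)$ stays in any prescribed neighbourhood of $c_0$ as long as $\dist(u,M_s)\le\kappa'$, provided $d$, $\kappa'$ and $\ep$ are small.

\emph{Statement 1.} We apply Theorems \ref{T:main} and \ref{T:shelf} with $b_-=c_-/8$, $b_+=c_-/2$, $\ep_0=0$ and $\ep_x=h$. By \eqref{global} and the previous paragraph, $c(t)$ stays for $t\le C^{-1}\ep^{-2}$ in a neighbourhood of $c_0$ on which $|M'|$ is bounded below. By \eqref{odes}, $c_-/4\le\dot a\le C$. Since $a(0)=0$ and $\int_0^X\cos^2\ge X/4$, the integral in \eqref{law} is at least
\[
C^{-1}\ep^2\int_0^t\cos^2(ha(s))\,ds\ge C^{-1}\ep^2t .
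\]
This dominates the error term when $t$ is large and $h$ is small. Hence $\|\xi(t)\|_{H^1}\ge C^{-1}\ep\sqrt t$, and Lemma \ref{L:mod} gives the claim.

\emph{Statement 2.} For a periodic function $g$, let $|g|_2$ be its root mean square. Fix $\vartheta\in C_c^\infty(\R)$ with $\|\vartheta\|=1$, and put
\[
g_\ell(x)=\ell^{-1/2}\vartheta(x/\ell)\,g(x).
\]
As $\ell\to\infty$ we have $\|g_\ell\|\to|g|_2$, and $\ip{Q_{ca}}{g_\ell}\to0$ uniformly in $a$ and $c$.

Let $\varphi(x,t)$ be smooth and periodic in $x$, with a period that is also a period of $b$. Suppose that $|\varphi(0)|_2=1$ and $|\varphi_x(0)|_2\le C$. We take
\[
u(0)=Q_{c_0}+\ep_0\,\frac{\varphi_\ell(0)}{\|\varphi_\ell(0)\|_{H^1}} .
\]
Assume that, for all large $\ell$, we have $\dist(u(t),M_s)\le\kappa'$ on $[0,T]$. Then $|\ip{f(u)}{\p_x\varphi_\ell}|\le C\|u\|^2\|\p_x\varphi_\ell\|_\infty=O(\ell^{-1/2})$. So \eqref{bKdV} gives
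\[
\frac d{dt}\ip u{\varphi_\ell}=\ip u{(\varphi_t+\varphi_{xxx}-b\varphi_x)_\ell}+O(\ell^{-1/2}),
\]
where the implied constant may depend on $\varphi$ and $T$. We integrate over $[0,T]$ and let $\ell\to\infty$ to obtain
\begin{equation}\label{test}
\ep_0\le C\kappa'\Big(|\varphi(T)|_2+\int_0^T|\varphi_t+\varphi_{xxx}-b\varphi_x|_2\,dt\Big).
\end{equation}
It remains to find $\varphi$ and $T\le C\ep^{-1}\log(1/\ep_0)$ for which \eqref{test} fails.

Let $b=d\,b_0(hx)$, and fix a nonzero $\varphi_0\in C_c^\infty(-1,1)$. Let $\varphi$ be the normalized periodic extension of $\varphi_0(hxe^{\ep t})$. On the support of the latter function $b=\ep x$, so $\varphi_t=b\varphi_x$. Moreover
\[
|\varphi(t)|_2=e^{-\ep t/2},\qquad|\varphi_{xxx}(t)|_2\le Ch^3e^{5\ep t/2}.
\]
For $T=2\ep^{-1}\log(1/\ep_0)$, inequality \eqref{test} becomes
\[
1\le C\kappa'\big(1+h^3\ep^{-1}\ep_0^{-6}\big)\le C\kappa'\big(1+d^{-3}\ep^{1/2}\big).
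\]
This is false for small $\kappa'$ and $\ep$.

Now let $b=-1+\frac\ep4\cos2x$. Consider
\[
\p_x^3-b\,\p_x=(\p_x^3+\p_x)-\tfrac\ep4\cos(2x)\,\p_x
\]
acting on functions with $g(x+\pi)=-g(x)$. The first operator on the right is skew-adjoint with compact resolvent, and its kernel is spanned by $\cos x$ and $\sin x$. In this basis the compression of the second operator to the kernel is
\[
-\frac\ep8\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
By analytic perturbation theory \cite{Ka2}, there is a simple eigenvalue $\lambda=\ep/8+O(\ep^2)$. It is real because the operator is real. Its normalized real eigenfunction $\varphi_0$ is smooth and satisfies $|\varphi_0'|_2\le C$.

For $\varphi=e^{-\lambda t}\varphi_0$ the integral in \eqref{test} vanishes. With $T=\lambda^{-1}\log(1/\ep_0)$ we obtain $1\le C\kappa'$, which is again false for small $\kappa'$.
\end{proof}

\appendix
\section{Proof of the Energy Identity}

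We prove \eqref{identity}. Write $f$ and $F$ for $f(w)$ and $F(w)$, and let $e_0=\frac12w_y^2-F$. Equation \eqref{forced2} reads $w_t=-v_y+(\beta w)_y+G$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\psi e_0={}&\int(\psi_t-\beta\psi')e_0-\int\psi'\big(\tfrac12v^2+vw_{yy}\big)-\int\psi''vw_y\\
&+\int\psi\Big[\beta_y\big(\tfrac32w_y^2-wf+F\big)+\beta_{yy}ww_y\Big]-\int G(\psi v+\psi'w_y).
\end{align*}
Similarly, for the weight $\Psi=\psi\rho$,
\begin{align*}
\frac d{dt}\,\frac12\int\Psi w^2={}&\frac12\int\big(\Psi_t-\beta\Psi_y+\beta_y\Psi\big)w^2-\int\Psi_y\big(\tfrac32w_y^2-wf+F\big)\\
&-\int\Psi_{yy}ww_y+\int\Psi wG .
\end{align*}
We add the two identities and use $\psi_t=-\dot R\psi'$. The result is \eqref{identity} with
\[
\Sigma=(\beta-\rho)_y\big(\tfrac32w_y^2-wf+F\big)+(\beta-\rho)_{yy}\,ww_y+\tfrac12\big(\rho_t-\beta\rho_y+\beta_y\rho\big)w^2 .
\]
Recall that $\beta=\dot a+b(t,a+y)$. In case (G) we have $\rho=1$, and \eqref{bhyp} gives $|\Sigma|\le C\ep\,e$. In case (P) we have $\beta-\rho=\dot a$ and $\rho_t=b_t+\dot a\,b_x$. The first two terms of $\Sigma$ then vanish, and the third equals $\frac12b_tw^2$.

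\end{document}
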